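\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Copt}{C_{\textnormal{OPT}}}
\newcommand{\DT}{\textsc{Decision~Tree}}
\newcommand{\UDT}{\textsc{Uniform~Decision~Tree}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}
\newcommand{\Look}{\textnormal{Look}}
\newcommand{\Full}{\textnormal{Build}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\sep}{sep}

\begin{document}
\title{Lookahead Beats Greedy and Is Optimal for Uniform Decision Tree}
\author{Claude}
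\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\DT{} asks for an adaptive sequence of tests that identifies one of $n$ weighted hypotheses using as few tests as possible on average. For uniform weights, Li, Liang, and Mussmann showed that the greedy algorithm has approximation ratio $\Theta(\frac{\log n}{\log \Copt})$, where $\Copt$ is the optimal cost. This is $\Theta(\frac{\log n}{\log\log n})$ in the worst case for binary tests. No polynomial time algorithm was known to do better, while the largest ratio known to be hard was $4-\varepsilon$.

We close this gap. For every $\varepsilon>0$ we give a polynomial time algorithm with ratio $\varepsilon\frac{\log n}{\log 2\Copt}+O_\varepsilon(1)$. Nonuniform weights add $\ln\frac{p_{\max}}{p_{\min}}$ to the ratio. Conversely, unless $\FPT=\Wone$, no polynomial time algorithm has ratio $o(\frac{\log n}{\log \Copt})$, even for binary tests and uniform weights. Thus, for tests with a bounded number of answers, every constant multiple of $\frac{\log n}{\log\log n}$ is achievable and nothing asymptotically smaller is. We also prove that every constant ratio is NP-hard, and we improve the ratio achievable in time $2^{\tilde O(n^\alpha)}$ from $O(1/\alpha)$ to $o(1/\alpha)$. For tests with arbitrarily many answers we obtain ratio $o(\log n)$ in polynomial time, and show that saving any fixed iterated logarithm would imply $\FPT=\Wone$.
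\end{abstract}

\section{Introduction}

An instance of \DT{} consists of $n$ hypotheses with weights $p_1,\dots,p_n$ and of $m$ tests, each with at most $K$ possible answers. The task is to arrange the tests in a tree that tells all hypotheses apart and has the least possible weighted average depth. The problem models active learning and diagnosis, and it is NP-hard \cite{HR76}. For general weights its approximability is understood: greedy algorithms have ratio $O(\log n)$ \cite{KPB99,Das04,ZN25}, and ratio $o(\log n)$ is NP-hard \cite{CPRAM07}.

That hardness proof needs very unequal weights, and the case $p_h=1/n$, called \UDT{}, has remained open. The strongest upper bound is due to Li, Liang, and Mussmann \cite{LLM20}. Their main theorem bounds the ratio of the greedy algorithm by
\begin{equation}\label{eq:llm}
 \frac{12\log(1/p_{\min})}{\log \Copt}+\ln\frac{p_{\max}}{p_{\min}},
\end{equation}
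where $\Copt$ is the optimal cost. For uniform weights this is $O(\frac{\log n}{\log\log n})$ when $K$ is bounded and $O(\log n)$ in general. They show that the first term is tight for greedy up to a constant factor, and they give a $\frac{9.01}{\alpha}$ approximation in time $2^{\tilde O(n^\alpha)}$.

On the other side, the strongest lower bound is the NP-hardness of ratio $4-\varepsilon$, due to Chakaravarthy et al.\ \cite{CPRAM07}. A constant ratio in polynomial time was therefore conceivable. The first two open questions of \cite{LLM20} ask whether larger ratios are hard, and whether the ratios they reach in subexponential time can be reached in polynomial time. Section~\ref{sec:rel} discusses further related work.

\subsection{Our contributions}
\begin{itemize}
\item \textbf{Lookahead algorithm.} In polynomial time, we replace the constant $12$ in \eqref{eq:llm} by any $\varepsilon>0$, and $\log(1/p_{\min})$ by $\log n$, at the price of an additive constant. Greedy cannot achieve this.

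\item \textbf{Subexponential time algorithm.} In time $2^{\tilde O(n^\alpha)}$ we approximate \UDT{} within a ratio that is $o(1/\alpha)$ as $\alpha\to0$.

\item \textbf{Approximation ratio tightness.} Unless $\FPT=\Wone$, no polynomial time algorithm replaces $\varepsilon$ by $o(1)$. This determines the approximability of \UDT{} for every fixed $K\ge2$. Assuming only $\mathrm{P}\ne\mathrm{NP}$, we rule out every constant ratio.

\item \textbf{Unbounded branching factor.} For arbitrary $K$ we achieve ratio $O(\frac{\log n}{\log\log^* n})$. Unless $\FPT=\Wone$, the denominator cannot be raised to any fixed iterated logarithm of $n$. A small gap remains in this case.
\end{itemize}

\subsection{Techniques}
Our algorithm builds on two ideas of \cite{LLM20}. Tests that split the hypotheses well are paid for by entropy, and a hypothesis that outweighs its competitors is isolated by greedy set cover. The new step concerns sets on which every test has low entropy. On such a set, an optimal tree sees only a constant number of minority answers on a typical path. A recursive greedy search of constant depth, in the style of \cite{CCC99}, can then identify a constant fraction of the set.

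Our main lower bound builds a \emph{lock} from a graph. The hypothesis hides a key that is easy to learn from a $k$-clique and hard to learn otherwise. The lock hashes vertices to a small alphabet, as do gap reductions for parameterized covering problems \cite{Mar13,GR26,LZ26}. Here the hash function is part of the unknown hypothesis, so even an adaptive tree cannot find a collision. The key is released through additive shares, as in conditional disclosure of secrets \cite{GIKM00}. Knowing the key then unlocks the rest of the hypothesis, much like a cheat sheet in query complexity \cite{ABK16}.

\subsection{Organization of paper}
Section~\ref{sec:pre} fixes notation and Section~\ref{sec:res} states the results. Sections~\ref{sec:sk1} and~\ref{sec:sk2} sketch the two main proofs, which are given in Sections~\ref{sec:alg} and~\ref{sec:hard}. Sections~\ref{sec:rel} and~\ref{sec:con} contain related work and open problems. Appendix~\ref{app:np} proves NP-hardness and Appendix~\ref{app:K} treats unbounded $K$.

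\section{Preliminaries}\label{sec:pre}

Logarithms are binary, $\log^{(r)}$ is the $r$-fold iterated logarithm, and $\log^*n$ is the least $r$ with $\log^{(r)}n\le1$. The hypotheses are $[n]=\{1,\dots,n\}$ with $n\ge2$. Their weights are positive rationals with sum $1$, and running times omit a polynomial factor in their bit length. We write $p(S)=\sum_{h\in S}p_h$ and $R=p_{\max}/p_{\min}$. The tests are maps $\tau_1,\dots,\tau_m:[n]\to[K]$, and every two hypotheses are separated by some test. We call $K$ the \emph{branching factor}.

A \emph{decision tree} on $S\subseteq[n]$ has a test at each interior vertex and one child for each answer. Let $L(v)$ be the set of hypotheses of $S$ that reach $v$, and let $p(v)=p(L(v))$. The tree is \emph{complete} if no two hypotheses reach the same leaf. If $d_\cT(h)$ is the depth of the leaf that $h$ reaches in $\cT$, the \emph{cost} of $\cT$ is
\[
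 C(\cT)=\sum_{h\in S}p_hd_\cT(h)=\sum_{v\text{ interior}}p(v).
\]
Fix a complete tree on $[n]$ of minimum cost $\Copt$, and let $d^*(h)$ be the depth of $h$ in it. Note that $1\le d^*(h)<n$.

The \emph{entropy of a test on $S$} is the entropy of its answer when $h\in S$ is drawn with probability $p_h/p(S)$. Let $\Ent(v)$ be the entropy of the test at $v$ on $L(v)$, or $0$ if $L(v)$ is empty. By the chain rule, every tree on $S$ satisfies
\begin{equation}\label{eq:chain}
 \sum_{v\text{ interior}}p(v)\Ent(v)\le p(S)\log n .
\end{equation}

The hypothesis $\FPT\ne\Wone$ says that $k$-\textsc{Clique} on $N$-vertex graphs has no algorithm with running time $g(k)N^{O(1)}$ for a computable $g$. As usual in this setting, $o(\cdot)$ in a lower bound refers to a computable rate of convergence. Without this convention our proofs give the same conclusions with a possibly uncomputable $g$.

\section{Our results}\label{sec:res}

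\subsection{Lookahead algorithm}
\begin{theorem}\label{thm:alg}
For every $\varepsilon\in(0,1)$ there are a constant $f(\varepsilon)$ and a deterministic algorithm with running time $(mn)^{O(1/\varepsilon)}$ that, on any instance of \DT{}, outputs a complete tree of cost at most
\[
 \left(\varepsilon\cdot\frac{\log n}{\log 2\Copt}+\ln\frac{p_{\max}}{p_{\min}}+f(\varepsilon)\right)\cdot\Copt .
\]
\end{theorem}
The constant $f(\varepsilon)$ is very large, but it does not depend on $K$.

\subsection{Subexponential time algorithm}
\begin{theorem}\label{thm:sub}
For every fixed $\alpha\in(0,\frac14]$, \DT{} can be approximated in time $(mn)^{O(n^\alpha)}$ within a ratio of
\[
 O\left(\frac1\alpha\sqrt{\frac{\log\log(1/\alpha)}{\log(1/\alpha)}}\right)+\ln\frac{p_{\max}}{p_{\min}} .
\]
\end{theorem}

\subsection{Approximation ratio tightness}
The first term of Theorem~\ref{thm:alg} is optimal for polynomial time, at every scale of $\Copt$ from logarithmic to subpolynomial.

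\begin{theorem}\label{thm:w1}
Let $C^*(n)$ be an integer function, computable in time $n^{O(1)}$, with $2\log n\le C^*(n)\le n^{o(1)}$. Unless $\FPT=\Wone$, no polynomial time algorithm has ratio $o(\frac{\log n}{\log C^*(n)})$ on the instances of \UDT{} with $K=2$ and $\Copt\le C^*(n)$.
\end{theorem}

Uniform instances have $\Copt\ge\log_Kn$. So Theorem~\ref{thm:alg}, together with Theorem~\ref{thm:w1} for $C^*(n)=\lceil2\log n\rceil$, gives the exact threshold.

\begin{corollary}
Fix $K\ge2$. For every $\varepsilon>0$, \UDT{} has a polynomial time algorithm with ratio at most $\varepsilon\frac{\log n}{\log\log n}$ for all large $n$. Unless $\FPT=\Wone$, it has none with ratio $o(\frac{\log n}{\log\log n})$.
\end{corollary}

By the subexponential algorithm of \cite{LLM20}, NP-hardness of a ratio tending to infinity would put NP in time $2^{n^{o(1)}}$. We prove NP-hardness up to this barrier.

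\begin{theorem}\label{thm:np}
For every constant $\rho$, it is NP-hard to approximate \UDT{} within ratio $\rho$, even when $K=2$.
\end{theorem}

\subsection{Unbounded branching factor}
\begin{theorem}\label{thm:K}
\UDT{} with arbitrary $K$ has a polynomial time algorithm with ratio $O(\frac{\log n}{\log\log^*n})$. Unless $\FPT=\Wone$, for every fixed $r\ge1$ it has none with ratio $O(\frac{\log n}{\log^{(r)}n})$.
\end{theorem}

\section{Sketch of proof of Theorem~\ref{thm:alg}}\label{sec:sk1}

We first allow the tree to guess the hypothesis, at the price of one test per guess. Guesses can be removed later. Suppose that half of the weight lies at depth at most $D$ in the optimal tree, and let $\ell$ be a large constant.

\paragraph{Informative tests.} Whenever some test has entropy about $\ell\log D/D$ or more, we use it. By \eqref{eq:chain}, these tests cost $O(\frac{D\log n}{\ell\log D})$ in total.

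\paragraph{Quiet sets.} If there is no such test, every test gives its majority answer on all but a $\delta=2\ell/D$ fraction of the weight. The fraction that sees $r$ minority answers in $D$ steps should then be at most $\binom Dr\delta^r$, which is small for $r=11\ell$. We therefore search only $r$ minority answers ahead. This takes polynomial time and guesses a constant fraction of the weight with $O(\ell D)$ further tests. Repeating it costs $O_\ell(D)$ in total. If the search fails, we double $D$.

\section{Sketch of proof of Theorem~\ref{thm:w1}}\label{sec:sk2}

\paragraph{The lock.} A hypothesis gives each vertex of a graph a short random tag. For each $k$-tuple of tags, it splits a random key into $\binom k2$ shares. A share is released on presentation of an edge whose endpoints carry the right two tags. A clique collects all shares of one tuple in at most $k^2$ operations. Without a clique, this requires two vertices with the same tag.

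\paragraph{Binary tests.} Each operation is placed behind one of $q$ doors, so that it takes about $q$ tests to perform. The cost is then $O(k^2q+\log n)$ with a clique. Without one, a tree of depth $tq$ performs about $t$ operations and fails for $t\ll q$.

\paragraph{Few hypotheses.} Such a tree learns only $O(k^2t\log q)$ bits. A small-bias sample space of size $n$ therefore fools it up to $t\approx\frac{\log n}{k^2\log q}$. We use that space as the set of hypotheses. The gap is $\Omega(\frac{\log n}{k^4\log q})$, and the exponent of the reduction does not depend on $k$.

\section{Proofs of Theorems~\ref{thm:alg} and~\ref{thm:sub}}\label{sec:alg}

\subsection{Guessing trees}
A \emph{guess} is a question ``is the hypothesis $h$?''. A \emph{guessing tree} on $S$ is a decision tree that may use guesses as well as tests, and in which the yes-child of each guess is a leaf. A hypothesis is \emph{caught} if it reaches such a yes-child. The \emph{gain} of the tree is the total weight caught.

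\begin{lemma}\label{lem:remove}
From a guessing tree $\cG$ that catches all of $[n]$, one can compute in polynomial time a complete decision tree of cost at most $2C(\cG)+(2+\ln R)\Copt$.
\end{lemma}
\begin{proof}
We describe the new tree as a strategy. It keeps a vertex $v$ of $\cG$ and a partition $U\cup Z$ of the hypotheses consistent with the answers so far, with $U\subseteq L(v)$ and $|Z|\le1$. Initially $v$ is the root and $Z=\emptyset$. While $|U\cup Z|\ge2$, it applies the first rule that fits.
\begin{enumerate}
\item If $Z=\{z\}$ and $p_z>p(U)$, perform the test that separates the largest weight of $U$ from $z$, and stay at $v$.
\item If $v$ holds a test, perform it and move to the corresponding child.
\item If $v$ guesses $h$, move to the no-child. If $h\in U$, transfer $h$ to $Z$. If now $|Z|=2$, perform a test that separates the two members of $Z$.
\end{enumerate}
After each test, inconsistent hypotheses are deleted from $U$ and $Z$. While the strategy runs, $U\ne\emptyset$ and $v$ is not a yes-child. Hence $v$ is interior and some rule fits.

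A test made by rule 2 or 3 costs at most $2p(U)$, with $U$ taken before the step. The sets $U$ with which the strategy leaves a fixed $v$ are disjoint subsets of $L(v)$. So these tests cost at most $2C(\cG)$.

Now fix $z$ and let $d=d^*(z)$. The tests made by rule 1 with $Z=\{z\}$ are consecutive on the path of $z$. The $d$ tests on the optimal path of $z$ separate $z$ from all other hypotheses. So each application of rule 1 multiplies $p(U)$ by at most $1-1/d$, and at application $i=0,1,\dots$ we have
\[
 p_{\min}\le p(U)\le p_z(1-1/d)^i .
\]
There are thus at most $1+d\ln R$ applications. Their total cost is at most $p_z(1+d\ln R)+p_zd\le p_zd(2+\ln R)$. Summing over $z$ finishes the proof.
\end{proof}

\subsection{Reducing to a single scale}
Call a set $S$ \emph{$D$-easy} if the hypotheses $h\in S$ with $d^*(h)\le D$ have weight at least $p(S)/2$.

\begin{definition}
A \emph{$(\lambda,a,\gamma)$-round at scale $D$} is a procedure that maps each nonempty $S$ to a guessing tree on $S$ such that
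\begin{enumerate}
\item[(i)] each root-to-leaf path has at most $aD$ interior vertices with $\Ent(v)<\lambda/D$, and
\item[(ii)] the gain is at least $\gamma p(S)$ whenever $S$ is $D$-easy.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:scales}
Let $D_0\in[n]$. Given $(\lambda,a,\gamma)$-rounds at the scales $D_0,2D_0,4D_0,\dots$, one can compute a complete decision tree of cost at most
\[
 2\left(\frac{\log n}{\lambda}+\frac a\gamma\right)(D_0+8\Copt)+(2+\ln R)\Copt
\]
using polynomially many rounds, all at scales at most $2n$.
\end{lemma}
\begin{proof}
Define $\Full(S,D)$ as follows. If $S$ is empty, return a leaf. Otherwise run the round at scale $D$ on $S$. If its gain is below $\gamma p(S)$, \emph{reject} it and return $\Full(S,2D)$. If not, \emph{accept} it and attach $\Full(L(v),D)$ at each leaf $v$ that is not a yes-child.

Let $\cG=\Full([n],D_0)$. Each accepted round catches a new hypothesis. The sets rejected at any one scale are disjoint, and none is rejected once $D\ge n$. This bounds the number of rounds and their scales, and shows that $\cG$ catches everything.

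Let $\mu_D$ be the weight of the hypotheses that reach scale $D$. A set rejected at scale $D$ is not $D$-easy, so $\mu_{2D}\le2p(\{h:d^*(h)>D\})$. Summing over the scales,
\[
 \sum_D D\mu_D\le D_0+4\sum_hp_h\sum_{D<d^*(h)}D\le D_0+8\Copt .
\]
Consider the vertices of $\cG$ created at scale $D$. Apply \eqref{eq:chain} to each of the disjoint sets with which this scale is entered. It shows that the vertices with $\Ent(v)\ge\lambda/D$ have total weight at most $D\mu_D\log n/\lambda$. The other interior vertices of an accepted round on $S$ have weight at most $aDp(S)$, which is at most $aD/\gamma$ times its gain. The gains at scale $D$ sum to at most $\mu_D$. Hence $C(\cG)\le(\log n/\lambda+a/\gamma)\sum_DD\mu_D$, and Lemma~\ref{lem:remove} applies.
\end{proof}

\subsection{The lookahead procedure}
Fix integers $\ell\ge1$ and $B\ge16\ell^2$ and a scale $D\le2n$. Put
\[
 \eta=\frac{\ell\log\max\{2D,B\}}{D}.
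\]
The guessing tree $\Look_r(S)$ is built as follows.
\begin{enumerate}
\item If $r=0$ or $S=\emptyset$, return a leaf.
\item Estimate the entropy of every test on $S$ to within $\eta/4$. If some estimate is at least $3\eta/4$, put that test at the root, attach $\Look_r(S')$ for each part $S'$ into which it splits $S$, and return.
\item Otherwise call $S$ \emph{quiet}. For each test, fix an answer of largest weight in $S$ as its \emph{majority answer}, and call the others \emph{minority answers}. Guess a heaviest hypothesis of $S$, move to the no-child, and let $U$ be the rest of $S$.
\item Repeat $D$ times. Choose a test $j$ that maximizes
\[
 \sum_{\text{minority answers }b}\gain\big(\Look_{r-1}(U\cap\tau_j^{-1}(b))\big).
\]
Place $j$ at the current vertex and attach these trees to its minority answers. Move to the majority child, and delete from $U$ the hypotheses that gave a minority answer.
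\end{enumerate}
A test chosen in step 2 has entropy at least $\eta/2$, so it splits $S$ properly. On a quiet set, all tests have entropy below $\eta$. Each path contains at most $r(D+1)\le2rD$ vertices from steps 3 and 4. Step 2 partitions $S$ into at most $n$ quiet sets, and each makes at most $Dmn$ calls to $\Look_{r-1}$ on nonempty sets. The running time is therefore $(mn)^{O(r)}$.

Let $\sep_s(S)$ be the largest weight of a set $W\subseteq S$ whose members reach distinct leaves in some decision tree of depth at most $s$ without guesses. If $S$ is $D$-easy, then $\sep_D(S)\ge p(S)/2$. If $S$ is partitioned into sets $S_i$, then
\begin{equation}\label{eq:subadd}
 \sep_s(S)\le\sum_i\sep_s(S_i).
\end{equation}

\subsection{Bounding the gain at large scales}
\begin{lemma}\label{lem:large}
Suppose $2D\ge B$, and let $\delta=2\ell/D$. For $r\ge1$, $0\le s\le D$, and nonempty $S$, define
\[
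 x_{r,s}(S)=\max\left\{0,\ \frac{\sep_s(S)}{p(S)}-\binom sr\delta^r\right\}.
\]
Then $\gain(\Look_r(S))\ge(8\ell)^{-r^2}x_{r,s}(S)^r\,p(S)$.
\end{lemma}
\begin{proof}
Since $D\ge8\ell^2$, we have $\delta\le1/4$ and $\delta\log\frac1\delta=\frac\ell D\log\frac{D^2}{4\ell^2}\ge\eta$. A distribution whose largest probability is at most $1-\delta$ has entropy at least $\delta\log\frac1\delta$. So on a quiet set $S$, the minority answers of any test have total weight at most $\delta p(S)$.

We use induction on $r$, and for fixed $r$ on $|S|$. If $S$ is not quiet, the claim follows from the claims for its parts, by \eqref{eq:subadd} and Jensen's inequality. So let $S$ be quiet. Rescale the weights so that $p(S)=1$, and assume that $x=x_{r,s}(S)$ is positive.

Take a tree $\cT$ and a set $W$ attaining $\sep_s(S)$. Follow majority answers from the root of $\cT$ to a leaf, and let $j_1,\dots,j_{s'}$ be the tests met, where $s'\le s$. At most one member of $W$ follows this whole path. If $r=1$, such a member exists and has weight at least $p(W)-s\delta=x$, so the guess in step 3 gains enough. If $r\ge2$ and some hypothesis has weight at least $x/4$, that guess again gains enough.

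In the remaining case, consider an iteration $i$ of step 4 with $(i-1)\delta\le x/4$. There are at least $x/(4\delta)$ such iterations, because $1/(4\delta)+1\le D$. At the start of each, $p(S\setminus U)\le x/2$. Let $W_t$ consist of the members of $W\cap U$ that leave the path at $j_t$. Then
\[
 \sum_{t\le s'}p(W_t)\ge p(W)-\frac x2-\frac x4=\binom sr\delta^r+\frac x4 .
\]
Since $\binom sr=\sum_{t=1}^s\binom{s-t}{r-1}$, some $t\le s'$ satisfies
\[
 p(W_t)\ge\binom{s-t}{r-1}\delta^r+\frac{x}{4D}.
\]
Let $U_b$ be the nonempty parts of $U$ given by the minority answers $b$ of $j_t$, and put $x_b=x_{r-1,s-t}(U_b)$. These parts have total weight at most $\delta$. The subtrees of $\cT$ below $j_t$ show that $\sum_b\sep_{s-t}(U_b)\ge p(W_t)$. Hence $\sum_bp(U_b)x_b\ge x/(4D)$, and Jensen's inequality gives
\[
 \sum_bp(U_b)x_b^{r-1}\ge\delta\left(\frac{x}{4D\delta}\right)^{r-1}=\delta\left(\frac{x}{8\ell}\right)^{r-1}.
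\]
By induction, choosing $j_t$ would gain at least $(8\ell)^{-(r-1)^2}$ times this amount. The test actually chosen gains no less. Different iterations catch different hypotheses, so the total gain is at least
\[
 \frac{x}{4\delta}\cdot(8\ell)^{-(r-1)^2}\cdot\delta\left(\frac x{8\ell}\right)^{r-1}=\frac14(8\ell)^{-r^2+r}x^r\ge(8\ell)^{-r^2}x^r. \qedhere
\]
\end{proof}

From now on let $r=11\ell$. Then $\binom Dr\delta^r\le(2e\ell/r)^r\le1/4$. So if $2D\ge B$ and $S$ is $D$-easy, $\Look_r(S)$ gains at least $\gamma_1p(S)$, where
\[
 \gamma_1=(8\ell)^{-r^2}4^{-r}=(8\ell)^{-O(\ell^2)} .
\]

\subsection{Bounding the gain at small scales}
Define $\nu_0=1$ and $\nu_{i+1}=\nu_i2^{8B^2\nu_i}$, and let $\gamma_2=1/(32\nu_B)$.

\begin{lemma}\label{lem:small}
If $2D<B$ and $S$ is $D$-easy, then $\gain(\Look_r(S))\ge\gamma_2p(S)$.
\end{lemma}
\begin{proof}
Step 2 partitions $S$ into quiet sets. By \eqref{eq:subadd}, those sets $S'$ with $\sep_D(S')\ge p(S')/4$ have total weight at least $p(S)/4$. Because of the guess in step 3, it suffices to find in each such $S'$ a hypothesis of weight at least $p(S')/(8\nu_B)$.

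Rescale so that $p(S')=1$, and take $\cT$ and $W$ attaining $\sep_D(S')$. Every test has entropy at most $\eta\le\ell\log B\le B$ on $S'$. By Markov's inequality, its answers of weight below $2^{-y}$ in $S'$ have total weight at most $B/y$.

Mark the root of $\cT$. For each marked vertex at depth $i$, mark the children whose answer has weight at least $2^{-8B^2\nu_i}$ in $S'$. At most $\nu_i$ vertices at depth $i$ are marked, and at most $\nu_D\le\nu_B$ leaves are marked. The weight passing from marked vertices at depth $i$ to unmarked children is at most $\nu_i\cdot B/(8B^2\nu_i)=1/(8B)$. So weight at most $1/8$ ever leaves the marked vertices. The members of $W$ at marked leaves thus have weight at least $1/8$, and there are at most $\nu_B$ of them.
\end{proof}

\subsection{Finishing the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\gamma=\min\{\gamma_1,\gamma_2\}$. At every scale $D\ge D_0$, the procedure $\Look_{11\ell}$ is a $(\lambda,22\ell,\gamma)$-round with $\lambda=\frac\ell2\log\max\{2D_0,B\}$. Apply Lemma~\ref{lem:scales} for every $D_0\in[n]$ and output the cheapest tree. The choice $D_0=\lceil\Copt\rceil\le2\Copt$ shows that the ratio is at most
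\begin{equation}\label{eq:ratio}
 \frac{40\log n}{\ell\log\max\{2\Copt,B\}}+\ln R+2+\frac{440\ell}{\gamma}.
\end{equation}
Take $\ell=\lceil40/\varepsilon\rceil$ and $B=16\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $B=16\ell^2$ and $D_0=1$. At scales $D\le\max\{n^\alpha,8\ell^2\}$ we search exhaustively, as in \cite{LLM20}. The recursion $\sep_s(S)=\max_j\sum_b\sep_{s-1}(S\cap\tau_j^{-1}(b))$ finds a tree attaining $\sep_D(S)$ in time $(mn)^{O(D)}$. Guessing a heaviest hypothesis at each leaf gives depth at most $2D$ and gain $\sep_D(S)$. At larger scales we use $\Look_{11\ell}$.

All of these are $(\frac{\ell\alpha}2\log n,22\ell,\gamma_1)$-rounds. Lemma~\ref{lem:scales} gives the ratio $\frac{36}{\ell\alpha}+(8\ell)^{O(\ell^2)}+\ln R$. Take $\ell=\lceil c\sqrt{\log(1/\alpha)/\log\log(1/\alpha)}\rceil$ for a small absolute constant $c>0$. The middle term is then $O(\alpha^{-1/2})$, and the stated bound follows.
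\end{proof}

\section{Proof of Theorem~\ref{thm:w1}}\label{sec:hard}

Fix $k\ge3$ and a simple graph $G$ on $N$ vertices. Throughout, $N$ is larger than a suitable computable function of $k$. Smaller graphs are handled by brute force.

\subsection{Defining locks}
\begin{definition}
Let $Q\ge4$ be a power of $4$. A \emph{lock over $\Z_Q$} consists of the following \emph{cells}, each holding an element of $\Z_Q$:
\begin{itemize}
\item a \emph{key} $\kappa$;
\item a \emph{tag} $\phi(v)$ for each vertex $v$ of $G$;
\item a \emph{share} $\sigma_{ij}(y)$ for each $y\in\Z_Q^k$ and each $1\le i<j\le k$ with $(i,j)\ne(1,2)$.
\end{itemize}
The remaining share $\sigma_{12}(y)$ is defined by $\sum_{i<j}\sigma_{ij}(y)=\kappa$. The lock has three kinds of \emph{operations}:
\begin{itemize}
\item $\mathrm{tag}(v)$ returns $\phi(v)$;
\item $\mathrm{share}(y,i,j,u,v)$, defined for $i<j$ and each ordered pair $(u,v)$ of adjacent vertices, returns $\sigma_{ij}(y)$ if $\phi(u)=y_i$ and $\phi(v)=y_j$, and returns $\bot$ otherwise;
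\item $\mathrm{try}(z)$, for $z\in\Z_Q$, reports whether $z=\kappa$. If so, it \emph{opens} the lock.
\end{itemize}
\end{definition}

A lock has at most $k^2N^2Q^k$ cells and at most that many operations. Each operation depends on a fixed set of at most $k^2$ cells.

If $v_1,\dots,v_k$ is a clique, the lock can always be opened with $k+\binom k2+1\le k^2$ operations. Read the tags $y_i=\phi(v_i)$, collect the shares of $y$, and try their sum.

\begin{lemma}\label{lem:lock}
Suppose $G$ has no $k$-clique and the cells are independent and uniform. Consider an adaptive process that accesses the cells only through operations, and that may use independent randomness. If $X$ is the number of distinct operations it performs, then it opens the lock with probability at most $5\E[X]/\sqrt Q$.
\end{lemma}
\begin{proof}
We may fix the independent randomness and assume that no operation is repeated. Record in the history the results of the operations and the tags of all vertices named in them. Call a history \emph{clean} if distinct named vertices have distinct tags and the lock has not been opened.

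In a clean history, for every $y$, some share of $y$ has not been returned. Otherwise, let $v_i$ be the unique named vertex with tag $y_i$. Then $v_i$ and $v_j$ are adjacent for all $i<j$, which gives a $k$-clique.

Given $\kappa$, any proper subset of the shares of $y$ is uniform, and the shares of different $y$ are independent. So a clean history has the same likelihood under every key that it has not tried. Conditioned on it, the key is uniform among the untried values, and the tags of unnamed vertices are independent and uniform.

Consider one of the first $\sqrt Q$ operations, performed after a clean history. If it is a try, it succeeds with probability at most $1/(Q-\sqrt Q)\le4/\sqrt Q$. Otherwise it names at most two new vertices, and each collides with an earlier one with probability at most $2\sqrt Q/Q$. So the lock is opened with probability at most $4\E[X]/\sqrt Q+\Pr[X>\sqrt Q]\le5\E[X]/\sqrt Q$.
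\end{proof}

\subsection{Small sample spaces}
A multiset $\Omega\subseteq\{0,1\}^M$ is \emph{$\zeta$-biased} if every nonempty parity of the bits, viewed as a $\pm1$ function, has mean at most $\zeta$ in absolute value on $\Omega$. A conjunction of literals has Fourier $\ell_1$-norm at most $1$. Its probability under $\Omega$ is therefore within $\zeta$ of its probability under the uniform distribution.

\begin{theorem}[\cite{AGHP92}]\label{thm:aghp}
For all positive integers $M$ and $\mu$, an $(M/2^\mu)$-biased multiset $\Omega\subseteq\{0,1\}^M$ of size $4^\mu$ can be constructed in time polynomial in $M$ and $2^\mu$.
\end{theorem}

Let $q$ be a power of $2$, and group the bits into \emph{symbols} of $\log q$ bits. An \emph{equality query} asks whether a given symbol has a given value. On a uniform string, any $j$ distinct equality queries are all true with probability at most $q^{-j}$.

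Consider a deterministic adaptive algorithm that makes at most $tq$ distinct equality queries. Its run up to the $8t$-th positive answer is determined by the positions of the positive answers. Hence, on a uniform string,
\begin{equation}\label{eq:many}
 \Pr[\text{at least $8t$ positive answers}]\le\binom{tq}{8t}q^{-8t}\le(e/8)^{8t}\le e^{-8t}.
\end{equation}
The next lemma uses truncated inclusion--exclusion, as in \cite{EGLNV98}.

\begin{lemma}\label{lem:fool}
Let $1\le t<q$ be an integer and let $\Omega$ be $\zeta$-biased. Every deterministic adaptive algorithm that makes at most $tq$ equality queries satisfies
\[
 \Pr_\Omega[\textnormal{accept}]\ge\Pr_{\textnormal{unif}}[\textnormal{accept}]-0.01-\zeta q^{32t}.
\]
\end{lemma}
\begin{proof}
Let $T=tq$, and assume that no query is repeated. Consider an accepting run with $i<8t$ positive answers. Its indicator is $Y\prod_c(1-Z_c)$, where $Y$ indicates that its $i$ positive queries are true, and $Z_c$ indicates that its $c$-th negative query is true. Let $e_j$ be the $j$-th elementary symmetric polynomial in the $Z_c$, and let $P=\sum_{j<8t}(-1)^je_j$. The Bonferroni inequalities give
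\[
 P\le\prod_c(1-Z_c)\le P+e_{8t}.
\]
The function $YP$ is a signed sum of at most $(T+1)^{8t}$ conjunctions. Also $\E_{\mathrm{unif}}[Ye_{8t}]\le\binom T{8t}q^{-i-8t}\le q^{-i}e^{-8t}$. Hence
\[
 \Pr_\Omega[\text{run}]\ge\E_\Omega[YP]\ge\Pr_{\mathrm{unif}}[\text{run}]-q^{-i}e^{-8t}-\zeta(T+1)^{8t}.
\]
At most $\binom Ti$ runs have exactly $i$ positive answers. Moreover $\sum_i\binom Tiq^{-i}\le e^t$ and $\sum_{i<8t}\binom Ti\le(T+1)^{8t}$. Sum over the accepting runs with $i<8t$, and discard the others using \eqref{eq:many}. The total loss is at most $(e^t+1)e^{-8t}+\zeta(T+1)^{16t}\le0.01+\zeta q^{32t}$.
\end{proof}

\subsection{The instance}
Let $\mu=\lceil5\log N\rceil$ and $n=2\cdot4^\mu=\Theta(N^{10})$, and write $C^*=C^*(n)$. Let $q$ be the largest power of $2$ with $4k^2q\le C^*$. Then $\frac{\log n}{4k^2}\le q\le N^{o(1)}$.

Take one lock with $Q=q^2$, so that each cell consists of two symbols. For each operation $o$, add one more symbol $a_o$, called the \emph{door} of $o$. The cells and doors occupy at most $N^4$ bits. Theorem~\ref{thm:aghp} gives a $(1/N)$-biased multiset $\Omega$ of $4^\mu$ assignments to them.

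The hypotheses are the $n$ pairs $(\omega,\beta)\in\Omega\times\{0,1\}$, with uniform weights. Each has a distinct \emph{name} of $\log n$ bits. We call $(\omega,0)$ and $(\omega,1)$ \emph{twins}. The \emph{reply} of $(\omega,\beta)$ to an operation $o$ begins with the result of $o$ under $\omega$, written in $2\log q+1$ bits. It continues with the name of $(\omega,\beta)$ if $o$ opens the lock, and with $\log n$ zeros otherwise. For every operation $o$, symbol value $a$, and bit position $i$, we include the binary tests
\begin{itemize}
\item ``is $a_o=a$?'' and
\item ``is $a_o=a$, and is bit $i$ of the reply to $o$ equal to $1$?''.
\end{itemize}
The instance is valid. Given a hypothesis, let $o$ try its key and let $a$ be its door for $o$. The tests for $(o,a)$ separate it from all other hypotheses. There are $N^{2+o(1)}$ tests, and the construction takes time $N^{O(1)}$ with an exponent independent of $k$.

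\subsection{Bounding the optimal cost}
\begin{lemma}\label{lem:yes}
If $G$ has a $k$-clique, then $\Copt\le C^*$.
\end{lemma}
\begin{proof}
Finding the door of an operation and reading its result takes at most $q+2\log q+1\le2q$ tests. Open the lock with at most $k^2$ operations, and then read the name. This takes at most $2k^2q+\log n\le C^*$ tests.
\end{proof}

Let $t=\lfloor\frac{\log N}{1100k^2\log q}\rfloor$. For fixed $k$ and $N\to\infty$, the bounds on $q$ give $t\to\infty$ and $t/q\to0$.

\begin{lemma}\label{lem:no}
If $G$ has no $k$-clique, then $\Copt\ge tq/2$.
\end{lemma}
\begin{proof}
Fix a complete tree. Given any assignment $\omega$ to the cells and doors, not necessarily in $\Omega$, walk down from the root for $tq$ steps or until a leaf is reached. At a test for $(o,a)$, ask whether $a_o=a$. If not, the answer to the test is no. If so, perform $o$. \emph{Reject} if $o$ opens the lock or is the $8t$-th distinct operation performed. Otherwise the reply is determined by the result of $o$, and the walk continues. \emph{Accept} if the walk ends without rejecting.

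First let $\omega$ be uniform. Conditioning on the cells and applying \eqref{eq:many} to the doors, we see that $8t$ distinct operations are performed with probability at most $e^{-8t}\le0.01$. The doors are independent of the cells, so by Lemma~\ref{lem:lock} the lock is opened with probability at most $40t/q\le0.01$. The walk thus accepts with probability at least $0.98$.

An operation can be performed with $2k^2q$ equality queries, by reading all the symbols on which it depends. So the whole walk needs at most $tq+8t\cdot2k^2q\le17k^2tq$ equality queries. Apply Lemma~\ref{lem:fool} with $17k^2t<q$ in place of $t$. Since $q^{544k^2t}\le\sqrt N$, the walk accepts at least a $0.97-N^{-1/2}\ge1/2$ fraction of $\Omega$.

If $\omega\in\Omega$ is accepted, both of its twins follow the walk. The tree is complete, so the walk does not reach a leaf. Both twins therefore have depth at least $tq$.
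\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Since $q\le C^*<8k^2q$, the bounds of Lemmas~\ref{lem:yes} and~\ref{lem:no} differ by a factor of
\[
 \frac{tq}{2C^*}\ge\frac{t}{16k^2}=\Omega\left(\frac{\log n}{k^4\log C^*}\right).
\]
Suppose a polynomial time algorithm has ratio $o(\frac{\log n}{\log C^*})$ whenever $\Copt\le C^*$. Once $N$ exceeds a computable function of $k$, its ratio is below this factor. Run it on our instance, stopping it at its time bound. It outputs a complete tree of cost less than $tq/2$ if and only if $G$ has a $k$-clique. The exponent of the total running time does not depend on $k$, so $\FPT=\Wone$.
\end{proof}

\section{Related Work}\label{sec:rel}

Logarithmic ratios are known for binary tests \cite{KPB99,Das04,AH12}, for multiway tests \cite{CPRS09}, and for arbitrary weights and test costs \cite{GNR17}. Recent papers of Zhuo and Nagarajan \cite{ZN25} and Szyfelbein \cite{Szy26} give simpler logarithmic algorithms with small constants. For the uniform case, both cite the bound of \cite{LLM20}.

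Lin, Ren, Sun, and Wang \cite{LRSW23} used $\FPT\ne\Wone$ to exclude a polynomial time $o(\frac{\log n}{\log\log n})$ approximation for \textsc{Set~Cover} with a polylogarithmic optimum. Guruswami and Ren \cite{GR26} and Lin and Zheng \cite{LZ26} exclude the same ratio for parameterized algorithms. These results do not directly yield ours. They guarantee that a small family of sets misses some element, whereas we must defeat an adaptive tree on a constant fraction of equally weighted hypotheses. None of our results uses the Exponential Time Hypothesis, whose announced refutation is discussed in \cite{LZ26}.

Koch, Strassle, and Tan \cite{KST24} prove NP-hardness of every constant ratio for properly learning small decision trees. Their objective is the size of a tree that computes a Boolean function, which is a different problem.

\section{Conclusion}\label{sec:con}
The following questions remain open.
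\begin{enumerate}
\item What is the best ratio in time $2^{\tilde O(n^\alpha)}$? Theorem~\ref{thm:sub} saves only a slowly growing factor over $1/\alpha$. Is $O(\log(1/\alpha))$ possible?
\item Does quasipolynomial time allow ratio $O(\log\log n)$? Theorem~\ref{thm:w1} concerns polynomial time only.
\item For unbounded $K$, exactly how much can be saved over $\log n$? Theorem~\ref{thm:K} places the saving between $\log\log^*n$ and every fixed $\log^{(r)}n$.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{ABK16} S. Aaronson, S. Ben-David, and R. Kothari. Separations in query complexity using cheat sheets. \emph{STOC}, 2016.
\bibitem{AH12} M. Adler and B. Heeringa. Approximating optimal binary decision trees. \emph{Algorithmica}, 62, 2012.
\bibitem{AGHP92} N. Alon, O. Goldreich, J. H{\aa}stad, and R. Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3, 1992.
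\bibitem{CPRAM07} V. Chakaravarthy, V. Pandit, S. Roy, P. Awasthi, and M. Mohania. Decision trees for entity identification: approximation algorithms and hardness results. \emph{PODS}, 2007.
\bibitem{CPRS09} V. Chakaravarthy, V. Pandit, S. Roy, and Y. Sabharwal. Approximating decision trees with multiway branches. \emph{ICALP}, 2009.
\bibitem{CCC99} M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha, and M. Li. Approximation algorithms for directed Steiner problems. \emph{J. Algorithms}, 33, 1999.
\bibitem{Das04} S. Dasgupta. Analysis of a greedy active learning strategy. \emph{NIPS}, 2004.
\bibitem{EGLNV98} G. Even, O. Goldreich, M. Luby, N. Nisan, and B. Veli\v{c}kovi\'c. Efficient approximation of product distributions. \emph{Random Structures \& Algorithms}, 13, 1998.
\bibitem{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45, 1998.
\bibitem{GIKM00} Y. Gertner, Y. Ishai, E. Kushilevitz, and T. Malkin. Protecting data privacy in private information retrieval schemes. \emph{J. Comput. Syst. Sci.}, 60, 2000.
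\bibitem{GNR17} A. Gupta, V. Nagarajan, and R. Ravi. Approximation algorithms for optimal decision trees and adaptive TSP problems. \emph{Math. Oper. Res.}, 42, 2017.
\bibitem{GR26} V. Guruswami and X. Ren. Almost optimal FPT inapproximability for $k$-SetCover. arXiv:2609.19685, 2026.
\bibitem{HR76} L. Hyafil and R. Rivest. Constructing optimal binary decision trees is NP-complete. \emph{Inf. Process. Lett.}, 5, 1976.
\bibitem{KST24} C. Koch, C. Strassle, and L.-Y. Tan. Superconstant inapproximability of decision tree learning. arXiv:2407.01402, 2024.
\bibitem{KPB99} S. R. Kosaraju, T. Przytycka, and R. Borgstrom. On an optimal split tree problem. \emph{WADS}, 1999.
\bibitem{LLM20} R. Li, P. Liang, and S. Mussmann. A tight analysis of greedy yields subexponential time approximation for uniform decision tree. \emph{SODA}, 2020. arXiv:1906.11385.
\bibitem{LRSW23} B. Lin, X. Ren, Y. Sun, and X. Wang. Constant approximating parameterized $k$-SetCover is W[2]-hard. \emph{SODA}, 2023.
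\bibitem{LZ26} B. Lin and X. Zheng. Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623, 2026.
\bibitem{Mar13} D. Marx. Completely inapproximable monotone and antimonotone parameterized problems. \emph{J. Comput. Syst. Sci.}, 79, 2013.
\bibitem{NRS99} N. Nisan, S. Rudich, and M. Saks. Products and help bits in decision trees. \emph{SIAM J. Comput.}, 28, 1999.
\bibitem{Szy26} M. Szyfelbein. Simpler logarithmic approximation algorithms for the optimal decision tree and adaptive set cover. arXiv:2604.12036, 2026.
\bibitem{Tre01} L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. \emph{STOC}, 2001.
\bibitem{ZN25} Z. Zhuo and V. Nagarajan. A simple approximation algorithm for optimal decision tree. arXiv:2505.15641, 2025.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:np}}\label{app:np}

We reduce from \textsc{Set~Cover} with sets of bounded size. For sets of size at most $b$, Trevisan's analysis of Feige's reduction gives a gap of $\ln b-O(\ln\ln b)$. We need only the following consequence.

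\begin{theorem}[\cite{Fei98,Tre01}]
For every integer $\lambda\ge1$ there is an integer $b$ for which the following is NP-hard. Given an integer $D$ and a family of sets of size at most $b$ with union $U$, distinguish the case that $D$ sets cover $U$ from the case that no $2\lambda D$ sets cover $U$.
\end{theorem}

Add the empty set and all singletons to the family, which does not change the optimum. We may assume $|U|\le bD$, since otherwise the first case is impossible. We may also assume $D>b^3$, since otherwise the instance has constant size.

The hypotheses are the pairs $(u,\beta)\in U^b\times\{0,1\}$, with uniform weights. There are two types of binary tests:
\begin{enumerate}
\item for each tuple $(A_1,\dots,A_b)$ of sets of the family, ``is $u_i\in A_i$ for some $i$?'';
\item for each $w\in U^b$, ``is $(u,\beta)=(w,1)$?''.
\end{enumerate}
This is a valid instance, and it has polynomial size because $b$ is a constant.

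\paragraph{A small cover gives a cheap tree.} Suppose $D$ sets cover $U$. For each set $A$ of the cover, ask whether some coordinate that is still unknown lies in $A$. After a positive answer, learn all coordinates that lie in $A$, using at most $b^2$ tests of the form ``is $u_i=z$?''. There are at most $b$ positive answers. One test of type 2 then determines $\beta$. So $\Copt\le D+b^3+1\le2D$.

\paragraph{Otherwise every tree is expensive.} Suppose no $2\lambda D$ sets cover $U$. For $X\subseteq U$, let $c_t(X)$ be the largest number of elements of $X$ covered by $t$ sets. Any $\lambda D$ sets miss more than $\lambda D\ge|U|/b$ elements, since otherwise singletons would complete a cover. So $c_{\lambda D}(U)\le(1-1/b)|U|$.

Consider a stronger kind of query. A \emph{probe} $(A_1,\dots,A_b)$ reveals $u_i$ for every $i$ with $u_i\in A_i$. After any sequence of probes, the consistent vectors form a product set, in which each unrevealed coordinate $i$ ranges over some $X_i\subseteq U$. We claim that $t$ further adaptive probes reveal all coordinates for at most $\prod_ic_t(X_i)$ of these vectors, where the product is over the unrevealed $i$.

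The proof is a direct product argument in the style of \cite{NRS99}. The claim is clear for $t=0$. For $t\ge1$, sum the bound for $t-1$ over the outcomes of the first probe. The sum is
\[
 \prod_i\big(|X_i\cap A_i|+c_{t-1}(X_i\setminus A_i)\big)\le\prod_ic_t(X_i),
\]
which proves the claim. Hence $\lambda D$ probes reveal all of $u$ for at most a $(1-1/b)^b\le1/2$ fraction of $U^b$.

Now simulate a complete tree on $(u,0)$. Replace each test of type 1 by the corresponding probe, and each test of type 2 by the probe $(\{w_1\},\dots,\{w_b\})$. Only the test with $w=u$ separates $(u,0)$ from $(u,1)$, and its probe reveals all of $u$. So at least half of the hypotheses have depth at least $\lambda D$, and $\Copt\ge\lambda D/2$. Taking $\lambda>4\rho$ proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:K}}\label{app:K}

\subsection{The algorithm}
The number $\nu_B$ of Lemma~\ref{lem:small} is at most a tower of twos of height $O(B)$. We can therefore choose $B=\Theta(\log^*n)$ so that $B\ge16$ and $\nu_B\le\sqrt{\log n}$ for all large $n$. With $\ell=1$ and $R=1$, the ratio \eqref{eq:ratio} is $O(\frac{\log n}{\log\log^*n})$. The running time is $(mn)^{O(1)}$.

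\subsection{The lower bound}
Fix $r$, and let $G$, $k$, and $N$ be as in Section~\ref{sec:hard}. We protect each operation of a lock by a much smaller lock, in place of a door.

\paragraph{The instance.} Let $Q_r$ be the least power of $4$ with $\sqrt{Q_r}\ge100\log N$. For $i=r-1,\dots,1$, let $Q_i$ be the least power of $4$ with $\sqrt{Q_i}\ge5\log Q_{i+1}$. Then $\log Q_1=O(\log^{(r+1)}N)$.

Locks at level $i$ are over $\Z_{Q_i}$. There is one lock at level $r$. For $1\le i<r$, each operation of each lock at level $i+1$ is \emph{guarded} by its own lock at level $i$. In total there are at most $N^{3r+1}$ bits and at most that many operations. Theorem~\ref{thm:aghp} with $\mu=\lceil(3r+2)\log N\rceil$ gives a $(1/N)$-biased multiset $\Omega$ of assignments to all the cells. The hypotheses are again $\Omega\times\{0,1\}$, with distinct names.

To \emph{execute} an operation means to return its result and then to do the following.
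\begin{itemize}
\item If it opens a lock that guards an operation $o$, execute $o$ and append the output.
\item If it opens the lock at level $r$, append the name of the hypothesis.
\end{itemize}
The tests are the executions of the operations at level $1$. For each hypothesis, the chain of tries of its correct keys gives a test that returns its name, so the instance is valid. It has size $N^{O(r)}$, with an exponent independent of $k$.

\paragraph{With a clique.} By induction on $i$, any operation at level $i$ can be executed with $k^{2(i-1)}$ tests, by opening its guard. So $\Copt\le k^{2r}$.

\paragraph{Without a clique.} Let $T=\lfloor\frac{\log N}{20rk^2\log Q_1}\rfloor$. On a uniform assignment, walk down a complete tree for $T$ steps, stopping early at a leaf or when the top lock opens. Let $E_i$ be the expected number of distinct operations executed at level $i$. Then $E_1\le T$.

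An operation at level $i+1$ is executed only if its guard is opened. Apply Lemma~\ref{lem:lock} to each lock at level $i$, treating all other locks as independent randomness, and sum. This gives
\[
 E_{i+1}\le\frac{5E_i}{\sqrt{Q_i}}\le\frac{E_i}{\log Q_{i+1}} .
\]
In the same way, the top lock opens with probability at most $5T/\sqrt{Q_r}\le0.05$. Carry out the walk by reading all cells on which an executed operation depends. The expected number of bits read is at most
\[
 k^2\sum_{i=1}^rE_i\log Q_i\le rk^2T\log Q_1\le\frac{\log N}{20}.
\]
So with probability at least $0.85$, the walk reads at most $\frac12\log N$ bits and leaves the top lock closed. This event is a disjoint union of at most $\sqrt N$ conjunctions. Its probability under $\Omega$ is therefore at least $0.85-N^{-1/2}\ge1/2$. When it occurs, the twins are not separated in $T$ steps. Hence $\Copt\ge T/2$.

\paragraph{The gap.} The two cases differ by a factor of $T/(2k^{2r})=\Omega_{k,r}(\log n/\log^{(r+1)}n)$. This exceeds any given ratio $O(\log n/\log^{(r)}n)$ once $N$ is larger than a computable function of $k$. As in Section~\ref{sec:hard}, a polynomial time algorithm with that ratio would give $\FPT=\Wone$. \qed

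\end{document}
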